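# Jet interpolation by automorphisms of Stein manifolds with the density property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Mittag-Leffler problem for automorphisms on every Stein manifold with the density property, or with its volume preserving or symplectic variant. The jets may be prescribed along any sequences that can be moved to infinity arbitrarily fast. They may depend on a Stein parameter, and a given automorphism can be approximated at the same time. Such sequences always exist, and they are exactly those for which the problem is stably solvable. The result fails if the points move with the parameter.

## 0. Introduction

Let $X$ be a connected Stein manifold of dimension $n>1$, with a continuous exhaustion function $\rho\ge0$ and a complete Riemannian distance $d$. Let $\omega$ be zero, a holomorphic volume form, or a holomorphic symplectic form. We write $G$ for the group of holomorphic automorphisms preserving $\omega$, and $\mathfrak g$ for the Lie algebra of holomorphic vector fields preserving $\omega$.

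We assume throughout that *the complete fields in $\mathfrak g$ generate a dense Lie subalgebra*. For $\omega=0$ this is Varolin's density property [12], and $G=\operatorname{Aut}X$. The other two cases are the volume and symplectic density properties. They hold for the standard forms on $\mathbf C^n$; see [8] for further examples.

Sequences in $X$ are always infinite, closed, discrete and without repetition. An $\mathcal O$-convex set is a compact $\mathcal O(X)$-convex set. For $m\ge1$, let $J^m(a,b)$ be the manifold of nondegenerate $m$-jets $\gamma$ from $a$ to $b$ such that $\gamma^*\omega-\omega$ vanishes to order $m$ at $a$. A family $F_w\in G$ is holomorphic if $(w,x)\mapsto F_w(x)$ is.

Buzzard and Forstnerič [4] prescribed jets of automorphisms of $\mathbf C^n$ along infinite sequences. Our aim is to do this on $X$. The sequences must be restricted, since $X$ contains discrete sets preserved by no automorphism but the identity [10], [14]. We use Winkelmann's condition, called weak tameness in [15].

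**Definition.** A sequence $\{a_j\}$ is *tame* if for any real numbers $r_j$ there is $\Phi\in G$ with $\rho(\Phi(a_j))>r_j$ for all $j$.

Our main result is the following.

**0.1 Theorem.** *Let $\{a_j\}$ and $\{b_j\}$ be tame sequences in $X$, let $W$ be a reduced Stein space, and let $\gamma_j\colon W\to J^{m_j}(a_j,b_j)$ be null-homotopic holomorphic maps, with arbitrary $m_j\ge1$. Then there is a null-homotopic holomorphic family $F_w\in G$, $w\in W$, such that $F_w$ has the jet $\gamma_j(w)$ at $a_j$ for all $j$ and $w$.*

*Suppose further that $\Phi\in G$, that $K$ is $\mathcal O$-convex, and that $\gamma_j$ is constantly the jet of $\Phi$ at $a_j$ whenever $a_j\in K$ or $b_j\in\Phi(K)$. Then for any $\epsilon>0$ and compact $T\subset W$ we can arrange that $d(F_w,\Phi)<\epsilon$ on $K$ for $w\in T$.*

The sequence $je_1=(j,0,\dots,0)$ in $\mathbf C^n$ is tame, by the shears $z+f(z_1)e_2$. Hence for $\omega=0$ and for the standard volume form we recover the tame and very tame sequences of Rosay and Rudin [10]. Theorem 0.1 thus contains both theorems of [4], their parametric version due to Ugolini [11], and its symplectic analogue [1].

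On a general $X$, interpolation was known at finitely many points [13], [9]. Infinite sets had been treated on special manifolds, such as linear algebraic groups and homogeneous spaces [2], [3], [5], [16].

The next theorem shows that tame sequences exist and that the hypothesis is the right one.

**0.2 Theorem.** *There are numbers $R_1<R_2<\cdots\to\infty$ such that $\{a_j\}$ is tame whenever*
$$\#\{j:\rho(a_j)\le R_N\}\le N\quad\text{for infinitely many }N.\tag{0.1}$$
*Moreover, the following conditions on a sequence $\{a_j\}$ are equivalent.*

(a) *It is tame.*

(b) *Every injection of $\{a_j\}$ into itself extends to an element of $G$.*

(c) *There are neighborhoods $U_j$ of $a_j$ such that, for all $b_j\in U_j$ and $\gamma_j\in J^1(a_j,b_j)$, some $F\in G$ has the jet $\gamma_j$ at $a_j$ for every $j$.*

*If $X=\mathbf C^n$ and $\omega=0$, they are also equivalent to:*

(d) *The conclusion of theorem 0.1, with approximation, holds when $b_j=a_j$ and $W$ is a point.*

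Condition (b) is the strong tameness of Andrist and Ugolini [2]. We do not know whether (c) with $b_j=a_j$ alone implies tameness.

Winkelmann has conjectured that a Stein manifold has the density property if and only if it is a *Rosay–Rudin space*; we follow the account in [5, sect. 1.1]. Such a space has an automorphism-invariant class of discrete sets that contains all sufficiently sparse sets, and injections between its members extend to automorphisms. It must also carry a nonzero complete vector field with a nonconstant holomorphic first integral. Dvorsky [5] recently verified these requirements for quotients of semisimple groups by connected reductive subgroups.

Theorems 0.1 and 0.2 give all the requirements on discrete sets for every $X$ considered here: take the images of tame sets under $\operatorname{Aut}X$. So $X$ is a Rosay–Rudin space as soon as it carries such a vector field, whose existence we do not prove in general. In particular $(\mathbf C^*)^n$, which has the volume density property [12], is a Rosay–Rudin space. It is expected not to have the density property [8, sect. 2.1].

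In $\mathbf C^n$ we can determine the exact topological obstruction. Let $\Lambda$ be $GL_n$, $SL_n$ or $Sp_n$, according to the standard form $\omega$.

**0.3 Corollary.** *Let $\{a_j\},\{b_j\}\subset\mathbf C^n$ be tame, let $W$ be a reduced Stein space, and let $\gamma_j\colon W\to J^{m_j}(a_j,b_j)$ be holomorphic, with linear parts $Q_j\colon W\to\Lambda$. A holomorphic family in $G$ with these jets exists if and only if the $Q_j$ are all homotopic and $Q_1e_1\colon W\to\mathbf C^n\setminus\{0\}$ is null-homotopic.*

Ramos-Peon and Ugolini [9] allow finitely many points to move with the parameter, and ask about infinitely many [9, sect. 5]. Tameness for every value of the parameter is not enough, even locally.

**0.4 Theorem.** *For each $n>1$ there are affine maps $a_j\colon\mathbf C\to\mathbf C^n$ with disjoint graphs, tending to infinity uniformly on compacts, with the following properties. The sequence $\{a_j(w)\}$ is very tame for every $w$. But over no nonempty open subset of $\mathbf C$ is there a holomorphic family $F_w\in\operatorname{Aut}\mathbf C^n$ with $F_w(je_1)=a_j(w)$ for all $j$.*

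Section 1 collects results on finite sets and on flows. They are essentially known [6], [13], [9], and we prove them in order to treat the three cases together.

Section 2 contains the main new step. The proof in [4] uses shears to control infinitely many points at once, and shears are not available on $X$. We replace them by a compactness argument. A *finite* set of automorphisms, all near the identity on a given $\mathcal O$-convex set, suffices to expel any $N$ points lying away from that set from a given compact set. A sparse sequence can therefore be pushed to infinity while an $\mathcal O$-convex set barely moves.

In section 3 we prove theorem 0.1. Without parameters we work alternately on the source and the target, as in [2, prop. 2.4]. With parameters we conjugate at each step by an automorphism that removes the points not yet treated. This adapts the idea in [4] of choosing the points during the induction. Theorem 0.2 and corollary 0.3 are proved in section 4, and theorem 0.4 in section 5.

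## 1. Interpolation on a finite set and approximation of flows

We use some standard facts. An $\mathcal O$-convex set has a basis of $\mathcal O$-convex neighborhoods, and it stays $\mathcal O$-convex when finitely many points are added. Its complement is connected, since $n>1$.

Convergence *near* $K$ means uniform convergence on a neighborhood of $K$. If $F_\nu,F\in G$ and $F_\nu\to F$ near a compact set $K$, then $F_\nu^{-1}\to F^{-1}$ near $F(K)$, by Rouché's theorem. If $F_\nu$ and $F_\nu^{-1}$ both converge uniformly on compacts, the limit lies in $G$. Both statements hold with parameters.

We choose local coordinates in which $\omega$ has constant coefficients. The complex Lie group $J^m(a,a)$ retracts by $\gamma(sz)/s$ onto $GL_n$, $SL_n$ or $Sp_n$, so it is connected.

Let $A$ be a finite set with an order $m_a$ attached to each point, and write $j_A$ for the collection of jets of these orders. Let $Y_A$ be the manifold of collections $\gamma_a\in J^{m_a}(a,b_a)$ with arbitrary targets $b_a$, and let $1\in Y_A$ be the identity. The tangent space of $Y_A$ at $1$ is the space $\mathfrak p_A$ of jets of local fields preserving $\omega$. We represent its elements by polynomial fields preserving $\omega$.

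**1.1 Lemma.** *Let $C$ be $\mathcal O$-convex.*

(i) *If $A\cap C=\emptyset$, then $A$ has a neighborhood $B$ such that every $Z\in\mathfrak p_A$ is the uniform limit on $B$ of fields in $\mathfrak g$ tending to $0$ near $C$.*

(ii) *If $Z\in\mathfrak p_A$ is the zero jet at each point of $A\cap C$, there are $V_\nu\in\mathfrak g$ with $j_AV_\nu=Z$ and $V_\nu\to0$ near $C$.*

*Proof.* (i) Take an $\mathcal O$-convex neighborhood $P_0\cup P_1$ of $C\cup A$, where $P_0\supset C$ and $P_1$ lies in disjoint coordinate balls that miss $P_0$. If $\omega=0$, apply the Oka–Weil theorem to the field equal to $0$ near $P_0$ and to $Z$ near $P_1$.

Otherwise $V\mapsto\iota_V\omega$ identifies $\mathfrak g$ with the closed holomorphic forms of degree $\deg\omega-1$. Write $\iota_Z\omega=d\beta$ in the balls and set $\beta=0$ near $P_0$. Approximate $\beta$ by global forms $\beta_\nu$ and solve $\iota_{V_\nu}\omega=d\beta_\nu$.

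(ii) By (i) with $C=\emptyset$, the map $j_A\colon\mathfrak g\to\mathfrak p_A$ has dense image, so it has a linear right inverse $\lambda$. Apply (i) to $A\setminus C$, and add $\lambda(Z-j_AV_\nu)$ to the resulting fields $V_\nu$. ∎

Let $\mathfrak s$ be the closed linear span of the complete fields in $\mathfrak g$. It is invariant under $G$, and differentiating along complete flows shows that it is a Lie algebra. Hence $\mathfrak s=\mathfrak g$.

**1.2 Lemma.** *There is a holomorphic family $\sigma(e)\in G$, defined for $e\in Y_A$ near $1$, with $\sigma(1)=\mathrm{id}$ and $j_A\sigma(e)=e$.*

*Proof.* Choose complete fields in $\mathfrak g$ whose jets form a basis of $\mathfrak p_A$, and let $\phi^i$ be their flows. The map $\tau\mapsto j_A(\phi^1_{\tau_1}\circ\cdots\circ\phi^r_{\tau_r})$ is invertible near $0$. ∎

An *isotopy* over an open set $U\subset W$ is a family $F_{t,w}\in G$, $(t,w)\in[0,1]\times U$, of class $C^1$ in $t$ and holomorphic in $w$, with $F_{0,w}=\mathrm{id}$. An *elementary field* is a finite sum $\sum f_i(t,w)V_i$, where $V_i\in\mathfrak g$ and the functions $f_i$ on $[0,1]\times W$ are smooth in $t$ and holomorphic in $w$.

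**1.3 Lemma.** *If the flow of an elementary field exists for $0\le t\le1$ on a compact set $Q\subset W\times X$, then it is a uniform limit on $[0,1]\times Q$ of isotopies over $W$.*

*Proof.* Since $\mathfrak s=\mathfrak g$ and flows depend continuously on fields, we may assume that each $V_i$ is complete, with flow $\phi^i$. Put
$$E_{s,h,w}=\phi^1_{hf_1(s,w)}\circ\cdots\circ\phi^r_{hf_r(s,w)}.$$
Uniformly on compacts, this differs by $O(h^2)$ from the flow from time $s$ to time $s+h$. By Gronwall's inequality, the isotopies $E_{(N-1)t/N,\,t/N,\,w}\circ\cdots\circ E_{0,\,t/N,\,w}$ converge to the flow as $N\to\infty$. ∎

**1.4 Proposition.** *Let $C$ be $\mathcal O$-convex, and let $\gamma\in Y_A$ have distinct targets. Assume that $\gamma$ is the identity jet at each point of $A\cap C$, and that its other targets lie outside $C$. Then there are $\theta_\nu\in G$ with $j_A\theta_\nu=\gamma$ and $\theta_\nu\to\mathrm{id}$ near $C$.*

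*Proof.* The set $Y$ of all such $\gamma$ is a connected manifold containing $1$. Write $y\sim y'$ if $\theta_\nu\circ y=y'$ for a sequence $\theta_\nu\in G$ tending to the identity near $C$. This is an equivalence relation, so it suffices to show that its classes are open.

Let $A'$ be the set of targets of $y$ outside $C$. For small $Z\in\mathfrak p_{A'}$, let $\varphi$ be the identity near $C$ and the time-one map of $Z$ near $A'$. As $Z$ varies, the jets $y'=\varphi\circ y$ fill a neighborhood of $y$ in $Y$.

Lemmas 1.1(i) and 1.3 give $\theta_\nu\in G$ tending to $\varphi$ near $C\cup A'$. The jets $e_\nu=\theta_\nu\circ y\circ(y')^{-1}$, based at the targets of $y'$, tend to $1$. With $\sigma$ from lemma 1.2 for these targets, the maps $\sigma(e_\nu)^{-1}\circ\theta_\nu$ show that $y\sim y'$. ∎

## 2. Moving a sequence to infinity

Say that $\{a_j\}$ *escapes* if for every $\mathcal O$-convex set $C$ there are $\chi_\nu\in G$ such that
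$$\chi_\nu\to\mathrm{id}\ \text{ near }C,\qquad \inf\{\rho(\chi_\nu(a_j)):a_j\notin C\}\to\infty.\tag{2.1}$$
This property is invariant under $G$.

We can also require that $\chi_\nu$ have the identity jet of any prescribed order at the finite set $A$ of terms in $C$. Indeed, $\sigma(j_A\chi_\nu)$ and its inverse tend to the identity uniformly on compacts, so $\sigma(j_A\chi_\nu)^{-1}\circ\chi_\nu$ still satisfies (2.1).

**2.1 Proposition.** *There are numbers $R_1<R_2<\cdots\to\infty$ such that every sequence satisfying (0.1) escapes.*

*Proof.* Choose $\mathcal O$-convex sets $P_1,P_2,\dots$ among which every $\mathcal O$-convex set has a neighborhood basis. The hulls of finite unions of closed balls from a countable base will do. For $i\le N$ let
$$S_{i,N}=\{x\in X:d(x,P_i)\ge1/N\}\cup\{\infty\}.$$
This is a compact subset of the one-point compactification of $X$.

Given $(x_1,\dots,x_N)\in(S_{i,N})^N$, proposition 1.4 provides $\chi\in G$ with
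$$d(\chi,\mathrm{id})<1/N\ \text{ on }P_i,\qquad x_1,\dots,x_N\notin\chi^{-1}\{\rho\le N\}.\tag{2.2}$$
Since $\chi^{-1}\{\rho\le N\}$ is compact in $X$, the same $\chi$ works for all nearby $N$-tuples. Hence a finite set $\mathcal F_{i,N}\subset G$ serves all of $(S_{i,N})^N$. Choose $R_N$, strictly increasing to infinity, so that
$$\chi^{-1}\{\rho\le N\}\subset\{\rho\le R_N\}\qquad(\chi\in\mathcal F_{i,N},\ i\le N).\tag{2.3}$$

Now let $\{a_j\}$ satisfy (0.1) and let $C$ be $\mathcal O$-convex. Choose a neighborhood $P_i$ of $C$ containing no further terms. Then all terms outside $C$ lie in $S_{i,N}$ for large $N$.

Take such an $N\ge i$ for which the inequality in (0.1) holds. At most $N$ of these terms lie in $\{\rho\le R_N\}$, so by (2.2) some $\chi\in\mathcal F_{i,N}$ sends them into $\{\rho>N\}$. By (2.3) it sends the remaining terms outside $C$ there as well. Letting $N\to\infty$ gives (2.1). ∎

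**2.2 Corollary.** *Every tame sequence escapes.*

*Proof.* Choose $\Phi\in G$ with $\rho(\Phi(a_j))>R_j$ for all $j$. Then $\{\Phi(a_j)\}$ satisfies (0.1). ∎

## 3. Proof of the interpolation theorem

We first treat the case without parameters. Fix escaping sequences $\{a_j\}$, $\{b_j\}$ and jets $\gamma_j\in J^{m_j}(a_j,b_j)$. For $F\in G$ and an $\mathcal O$-convex set $K$, call $(F,K)$ *matched* if $F$ has the jet $\gamma_j$ at $a_j$ whenever $a_j\in K$ or $b_j\in F(K)$.

A matched pair stays matched when $K$ is replaced by a small $\mathcal O$-convex neighborhood. Also, $(F,K)$ is matched if and only if $(F^{-1},F(K))$ is matched for the jets $\gamma_j^{-1}$.

**3.1 Lemma.** *Let $(F,K)$ be matched and let $L\subset X$ be compact. There is a matched pair $(F',K')$ with $K\cup L\subset K'$ and $L\subset F'(K')$, such that $F'$ is as close as we wish to $F$ on a fixed neighborhood of $K$.*

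*Proof.* Choose an $\mathcal O$-convex set $K_1$ containing $K\cup L$ in its interior, and let $I=\{j:a_j\in K_1\}$. If $a_j\notin K$, then neither $F(a_j)$ nor $b_j$ lies in $F(K)$. So proposition 1.4 gives $\theta\in G$, close to the identity near $F(K)$, such that $\theta\circ F$ has the jet $\gamma_j$ at $a_j$ for all $j\in I$.

The set $C=F(K)\cup\{b_j:j\in I\}$ is $\mathcal O$-convex, and it contains $b_j$ only for $j\in I$. Since $\{b_j\}$ escapes, there is $\chi\in G$, close to the identity near $C$, which has the identity $m_j$-jet at $b_j$ for $j\in I$ and satisfies
$$\chi(b_j)\notin\theta(F(K_1))\qquad(j\notin I).$$
Put $F_1=\chi^{-1}\circ\theta\circ F$. Then $(F_1,K_1)$ is matched, and $F_1$ is close to $F$ near $K$.

Now apply the same argument to $(F_1^{-1},F_1(K_1))$, using that $\{a_j\}$ escapes. We obtain a matched pair $((F')^{-1},L')$ with $L'\supset F_1(K_1)\cup L$ and with $F'$ close to $F_1$ near $K_1$. Then $F'(K\cup L)\subset F_1(K_1)$, and we take $K'=(F')^{-1}(L')$. ∎

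**3.2 Proposition.** *If $(\Phi,K)$ is matched, then $\Phi$ is a limit near $K$ of elements of $G$ which have the jet $\gamma_j$ at $a_j$ for every $j$.*

*Proof.* Start with $F_0=\Phi$ and a small $\mathcal O$-convex neighborhood $K_0$ of $K$. Lemma 3.1 gives matched pairs $(F_k,K_k)$ such that the $K_k$ increase and, for $k\ge1$, both $K_k$ and $F_k(K_k)$ contain $\{\rho\le k\}$. We can make $F_{k+1}$ differ from $F_k$ on $K_k$, and $F_{k+1}^{-1}$ from $F_k^{-1}$ on $F_k(K_k)$, by less than $2^{-k-1}\epsilon$. The limit lies in $G$, has all the jets, and is within $\epsilon$ of $\Phi$ on $K_0$. ∎

Next we introduce the parameter.

**3.3 Proposition.** *Let $\{a_j\}$ escape, and let $\gamma_j\colon\mathbf C\times W\to J^{m_j}(a_j,a_j)$ be holomorphic with $\gamma_j(0,w)=1$. Let $K$ be $\mathcal O$-convex, with $\gamma_j\equiv1$ whenever $a_j\in K$. Given $\epsilon>0$ and a compact set $T\subset W$, there is a continuous family $F_{t,w}\in G$ on $[0,1]\times W$, holomorphic in $w$, with $F_{0,w}=\mathrm{id}$. It has the jet $\gamma_j(t,w)$ at every $a_j$, and $d(F_{t,w},\mathrm{id})<\epsilon$ on $K$ for $w\in T$.*

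*Proof.* Exhaust $W$ by compact $\mathcal O(W)$-convex sets $T_k$, with $T\subset T_0$ and $T_k\subset\operatorname{Int}T_{k+1}$. Exhaust $X$ in the same way by compact sets $K_k$, with $K_0=K$. We construct $\mathcal O$-convex sets $C_k$ and isotopies $F^k$ over neighborhoods of $T_k$ such that, for $w\in T_k$ and $s,t\in[0,1]$:

1. $F^k_{t,w}$ has the jet $\gamma_j(t,w)$ at each $a_j\in C_k$;
2. $F^k_{s,w}\circ(F^k_{t,w})^{-1}(K_k)\subset\operatorname{Int}C_k$;
3. on $K_k$, the map $F^{k+1}_{t,w}$ and its inverse are within $2^{-k-1}\epsilon$ of $F^k_{t,w}$ and its inverse.

Since (2) implies $K_k\subset C_k$, the limit of the $F^k$ is the required family.

Take $F^0=\mathrm{id}$, and let $C_0$ be an $\mathcal O$-convex neighborhood of $K$ containing no further terms. Suppose that $F=F^k$ and $C_k$ are given. Choose a compact neighborhood $K^+$ of $K_k$ for which (2) still holds, and put
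$$Q=\{(w,F_{t,w}^{-1}(x)):t\in[0,1],\ w\in T_k,\ x\in K^+\}.$$
Condition (3) will hold if $F^{k+1}$ is close enough to $F$ on $[0,1]\times Q$. Choose an $\mathcal O$-convex set $C'$ containing $C_k\cup K_{k+1}$ in its interior, and let $A$ be the set of terms in $C'$.

*Step 1: the vector field.* The field $V_{t,w}=\partial_tF_{t,w}\circ F_{t,w}^{-1}$ takes values in the Fréchet space $\mathfrak g$. It is continuous in $t$ and holomorphic in $w$ on a neighborhood $U$ of $T_k$. Recall that $\mathcal O(U)\otimes\mathfrak g$ is dense in $\mathcal O(U,\mathfrak g)$. By the Oka–Weil theorem on $W$ and a partition of unity in $t$, we can therefore approximate $V$ in $\mathfrak g$, uniformly on $[0,1]\times T_k$, by an elementary field $V^0$.

Let $\xi(t,w)\in\mathfrak p_A$ be the collection of the jets $\partial_t\gamma_j\circ\gamma_j^{-1}$, $a_j\in A$. Write
$$\xi-j_AV^0=\eta_1+\eta_2,$$
with $\eta_1$ supported on $A\cap C_k$ and $\eta_2$ on $A\setminus C_k$. By (1), $\eta_1$ is small on $[0,1]\times T_k$. So is $\lambda\eta_1$, where $\lambda\colon\mathfrak p_A\to\mathfrak g$ is a right inverse of $j_A$ fixed before choosing $V^0$.

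Apply lemma 1.1(ii) to a basis of the jets supported on $A\setminus C_k$. This gives a linear right inverse $\lambda'$ on that subspace such that $\lambda'\eta_2$ is small on $[0,1]\times T_k\times C_k$. Thus
$$V'=V^0+\lambda\eta_1+\lambda'\eta_2$$
is elementary, satisfies $j_AV'=\xi$ on $[0,1]\times W$, and is as close as we wish to $V$ on $[0,1]\times T_k\times C_k$.

*Step 2: the isotopy.* By (2), the trajectories of $V$ from $Q$ stay in $\operatorname{Int}C_k$. Hence the flow $\varphi$ of $V'$ exists on $Q$ and is close to $F$ there.

Since $V'$ vanishes on $A$, the flow also exists near $T_{k+2}\times A$. Its jets on $A$ satisfy the same differential equation and initial condition as $\gamma=(\gamma_j)_{a_j\in A}$, so they equal $\gamma$.

By lemma 1.3, we approximate $\varphi$ on $Q$ and near $T_{k+2}\times A$ by an isotopy $H^0$. Then $e=j_AH^0\circ\gamma^{-1}$ is close to $1$ on $[0,1]\times T_{k+2}$, and equals $1$ at $t=0$. So $H=\sigma(e)^{-1}\circ H^0$ is an isotopy over $\operatorname{Int}T_{k+2}$, has the jets $\gamma$ on $A$, and is close to $F$ on $Q$.

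*Step 3: conjugation.* Choose an $\mathcal O$-convex set $L$ with
$$H_{s,w}\circ H_{t,w}^{-1}(C')\subset\operatorname{Int}L\qquad(s,t\in[0,1],\ w\in T_{k+1}).$$
Since $\{a_j\}$ escapes, there is $\chi\in G$, arbitrarily close to the identity near $C'$, with $j_A\chi=1$ and $\chi(a_j)\notin L$ for $a_j\notin A$. Put
$$F^{k+1}_{t,w}=\chi^{-1}\circ H_{t,w}\circ\chi,\qquad C_{k+1}=\chi^{-1}(L).$$
Every term in $C_{k+1}$ belongs to $A$, which gives (1). We may assume that $\chi(K_{k+1})\subset C'$, which gives (2). Finally, the trajectories of $H$ from $Q$ lie in $C_k$, where $\chi$ is close to the identity. So $F^{k+1}$ is close to $F$ on $Q$, which gives (3). ∎

*Proof of theorem 0.1.* If no approximation is required, take $K=\emptyset$ and $\Phi=\mathrm{id}$. Both sequences escape, by corollary 2.2. Fix $w_0\in W$. Proposition 3.2 gives $H\in G$, close to $\Phi$ near $K$, with the jets $\gamma_j(w_0)$. The maps
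$$\delta_j(w)=\gamma_j(w_0)^{-1}\circ\gamma_j(w)\in J^{m_j}(a_j,a_j)$$
are null-homotopic, and $\delta_j\equiv1$ if $a_j\in K$.

We use the Oka–Grauert principle in the following form [7, theorem 5.4.4]. A continuous map from a reduced Stein space to a complex Lie group, holomorphic on a closed subvariety, is homotopic relative to that subvariety to a holomorphic map.

A null-homotopy of $\delta_j$ gives a continuous map on $\mathbf C\times W$ equal to $1$ on $\{0\}\times W$ and to $\delta_j$ on $\{1\}\times W$. Hence there is a holomorphic map with the same property, which we take to be constant if $a_j\in K$. Apply proposition 3.3 to these maps and set $F_w=H\circ F_{1,w}$. ∎

## 4. Necessity of the hypotheses

*Proof of theorem 0.2.* Take $R_N$ from proposition 2.1. Every escaping sequence $\{a_j\}$ is tame. Indeed, given $r_j$, choose distinct points $b_j$ with $\rho(b_j)>\max(r_j,R_j)$. They form an escaping sequence, so proposition 3.2 maps $a_j$ to $b_j$ for all $j$. This proves the first assertion.

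(a)⇔(b). The image of a tame sequence under an injection into itself is tame, so theorem 0.1 gives (b). Conversely, given $r_j$, choose an injection that sends each $a_j$ into $\{\rho>r_j\}$ and extend it.

(a)⇒(c). Choose $\Phi\in G$ and disjoint neighborhoods $U_j$ of $a_j$ with $\rho\circ\Phi>R_j$ on $U_j$. Every sequence $b_j\in U_j$ is then tame, and theorem 0.1 applies.

(c)⇒(a). Let $r_j$ be given. Embed $X$ in a Euclidean space. By the Cauchy estimates, the holomorphic maps $U_j\to\{\rho\le r_j\}$ that fix $a_j$ have bounded differentials at $a_j$. The matrix group $J^1(a_j,a_j)$ is unbounded. So (c) gives $F\in G$ that fixes every $a_j$ and satisfies $F(U_j)\not\subset\{\rho\le r_j\}$.

Pick $b_j\in U_j$ with $\rho(F(b_j))>r_j$. By (c) again, some $\Psi\in G$ maps $a_j$ to $b_j$ for all $j$. Then $\rho(F(\Psi(a_j)))>r_j$.

(a)⇒(d) is theorem 0.1.

(d)⇒(a). We show that $E=\{a_j\}$ escapes. Let $C$ be polynomially convex, let $A=E\cap C$, and let $K$ be a polynomially convex neighborhood of $C$ with $E\cap K=A$. Let $L\supset K$ be any compact set.

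By proposition 1.4, some automorphism $\Psi$ maps $A$ into the $z_1$-axis $\ell$. Compose it with a shear $z+cq(z_1)e_2$, where the polynomial $q$ vanishes exactly at the first coordinates of $\Psi(A)$. For all but countably many $c$, the new $\Psi$ satisfies $\Psi(E)\cap\ell=\Psi(A)$. For small $\delta>0$, the map
$$\Phi=\Psi^{-1}\circ\operatorname{diag}(1,\delta,\dots,\delta)\circ\Psi$$
then fixes $A$ and satisfies $\Phi(L)\cap E=A$.

By (d), $\Phi$ can be approximated on $K$ by automorphisms $F$ fixing every $a_j$. The map $\chi=\Phi^{-1}\circ F$ is close to the identity on $K$, and $\chi(a_j)=\Phi^{-1}(a_j)\notin L$ for $a_j\notin A$. Since $L$ is arbitrary, (2.1) follows. ∎

*Proof of corollary 0.3.* By theorem 0.1 we may assume that $a_j=b_j=je_1$. This multiplies each $Q_j$ by constant elements of the connected group $\Lambda$, which does not affect the conditions.

Suppose that $F_w$ is a solution. The maps $w\mapsto dF_w(x)$ depend continuously on $x$, so the $Q_j$ are homotopic. The vectors
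$$s^{-1}\bigl(F_w(e_1+se_1)-F_w(e_1)\bigr),\qquad 0<s\le1,$$
are nonzero. They equal $e_1$ at $s=1$ and tend to $Q_1(w)e_1$ as $s\to0$. Hence $Q_1e_1$ is null-homotopic.

Conversely, assume the two conditions. Homotopy lifting in the bundle $\Lambda\to\mathbf C^n\setminus\{0\}$, $Q\mapsto Qe_1$, deforms $Q_1$ to a map $g$ into the stabilizer of $e_1$. By the Oka–Grauert principle we may take $g$ holomorphic.

Each $g(w)$ fixes all the points $je_1$. The jets $g^{-1}\circ\gamma_j$ have null-homotopic linear parts, so they are null-homotopic. Theorem 0.1 interpolates them by a family $F_w$, and $g(w)\circ F_w$ is a solution. ∎

## 5. Interpolation at moving points

*Proof of theorem 0.4.* By Winkelmann [14, theorem 5], there is a closed discrete set $D\subset\mathbf C^{n+1}$ whose complement has everywhere positive Kobayashi–Eisenman pseudovolume. This pseudovolume vanishes on products $M\times\mathbf C$ and decreases under holomorphic maps. Hence $\mathbf C^{n+1}\setminus D$ contains no nonempty open set biholomorphic to such a product. In particular, $D$ is infinite. After a generic linear change of coordinates,
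$$D=\{(w_j,p_j)\}\subset\mathbf C\times\mathbf C^n,\qquad\text{with the }w_j\text{ distinct.}$$

Take $R_j>0$ from theorem 0.2 for $\mathbf C^n$, with the standard volume form and $\rho=|z|$. Since $D$ is discrete, we can choose $1\ge\epsilon_1\ge\epsilon_2\ge\cdots>0$ such that
$$l>j,\quad|w_l-w_j|<2\epsilon_j\quad\Longrightarrow\quad|p_l|>2R_j.\tag{5.1}$$

Set $a_j(w)=p_j+(w-w_j)u_j$, where the vectors $u_j\in\mathbf C^n$ are chosen inductively. We require
$$|u_j|>2R_j/\epsilon_j,\qquad|\langle u_j,p_j\rangle|\le\tfrac12|u_j||p_j|,$$
and that the graph of $a_j$ miss the earlier graphs and all other points of $D$. The inequalities hold on a set with interior. The last requirement excludes only countably many points and finitely many complex lines, so the choice is possible since $n>1$.

The inequalities give
$$|a_j(w)|\ge\tfrac12|p_j|\ \text{ for all }w,\qquad|a_j(w)|>R_j\ \text{ if }|w-w_j|\ge\epsilon_j.\tag{5.2}$$
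Along any subsequence with $w_j$ bounded we have $|p_j|\to\infty$. So (5.2) shows that $a_j\to\infty$ uniformly on compacts.

Fix $w$ and let $S=\{j:|w-w_j|<\epsilon_j\}$. If $S$ is infinite, let $N$ be any element of $S$. Otherwise let $N$ be any integer larger than all elements of $S$. We claim that $|a_l(w)|>R_N$ for $l>N$.

For $l\notin S$ this follows from (5.2). If $l\in S$, then also $N\in S$, so $|w_l-w_N|<2\epsilon_N$, and the claim follows from (5.1) and (5.2). Thus $\{a_j(w)\}$ satisfies (0.1) and is very tame.

Finally, suppose that a holomorphic family over a nonempty open set $U\subset\mathbf C$ satisfies $F_w(je_1)=a_j(w)$ for all $j$. The graphs of the $a_j$ cover $D$. Hence $(w,z)\mapsto(w,F_w(z))$ maps $U\times\mathbf C\times(\mathbf C^{n-1}\setminus\{0\})$ biholomorphically onto an open subset of $\mathbf C^{n+1}\setminus D$. This contradicts the choice of $D$. ∎

## References

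1. Andrist, R. B., Huang, G., Kutzschebauch, F., Schott, J.: Parametric symplectic jet interpolation. arXiv:2407.17581
2. Andrist, R. B., Ugolini, R.: A new notion of tameness. arXiv:1803.07862
3. Andrist, R. B., Ugolini, R.: Tame sets in homogeneous spaces. arXiv:2203.11350
4. Buzzard, G. T., Forstnerič, F.: An interpolation theorem for holomorphic automorphisms of $\mathbf C^n$. J. Geom. Anal. **10**, 101–108 (2000)
5. Dvorsky, A.: Tame discrete sets on affine semisimple homogeneous spaces. arXiv:2610.05479
6. Forstnerič, F.: Interpolation by holomorphic automorphisms and embeddings in $\mathbf C^n$. J. Geom. Anal. **9**, 93–117 (1999)
7. Forstnerič, F.: *Stein Manifolds and Holomorphic Mappings*, 2nd ed. Springer, Cham 2017
8. Forstnerič, F., Kutzschebauch, F.: The first thirty years of Andersén–Lempert theory. arXiv:2111.08802
9. Ramos-Peon, A., Ugolini, R.: Parametric jet interpolation for Stein manifolds with the density property. arXiv:1901.02289
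10. Rosay, J.-P., Rudin, W.: Holomorphic maps from $\mathbf C^n$ to $\mathbf C^n$. Trans. Amer. Math. Soc. **310**, 47–86 (1988)
11. Ugolini, R.: A parametric jet-interpolation theorem for holomorphic automorphisms of $\mathbf C^n$. arXiv:1606.04312
12. Varolin, D.: The density property for complex manifolds and geometric structures. J. Geom. Anal. **11**, 135–160 (2001)
13. Varolin, D.: The density property for complex manifolds and geometric structures II. Internat. J. Math. **11**, 837–847 (2000)
14. Winkelmann, J.: Large discrete sets in Stein manifolds. Math. Z. **236**, 883–901 (2001); arXiv:math/9808087
15. Winkelmann, J.: Tame discrete subsets in Stein manifolds. J. Aust. Math. Soc. **107**, 110–132 (2019)
16. Winkelmann, J.: Tame discrete sets in algebraic groups. arXiv:1901.08952
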